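\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathfrak F}
\newcommand{\A}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\FUSF}{\mathsf{FUSF}}
\newcommand{\WUSF}{\mathsf{WUSF}}
\newcommand{\UST}{\mathsf{UST}}

\title{\Large A Short Proof of Indistinguishability\\ in Uniform Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
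We give a short proof of the theorem of Hutchcroft and Nachmias that the trees of the free and of the wired uniform spanning forest are indistinguishable on every unimodular random rooted network with finite expected conductance at the root. One argument treats both forests and all component properties. It uses the definition of the forests as weak limits, the mass-transport principle and elementary measure theory. It does not use Wilson's algorithm, tail triviality, or any theorem on the ends or the transience of the trees.
\end{abstract}

\section{Introduction}

Exhaust an infinite graph by finite subgraphs and choose a spanning tree of each uniformly at random. These trees converge in law to the \textbf{Free Uniform Spanning Forest} (FUSF). If the exterior of each subgraph is first collapsed to a point, they converge to the \textbf{Wired Uniform Spanning Forest} (WUSF). Connectivity can be lost in the limit: Pemantle \cite{Pem91} showed that on $\Z^d$ this happens exactly when $d\geq5$.

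When there are several trees, one would like to know whether they all look alike. Lyons and Schramm \cite{LS99} proved that the infinite clusters of an invariant insertion-tolerant percolation on a unimodular transitive graph cannot be told apart by any invariant property. Benjamini, Lyons, Peres and Schramm \cite[Conjecture 15.9]{BLPS} predicted the same for the uniform spanning forests, and Hutchcroft and Nachmias proved it.

\begin{thm}[Hutchcroft and Nachmias \cite{HN}]\label{T:transitive}
Let $\F$ be the FUSF or the WUSF of a unimodular transitive graph $G$, and let $\A$ be a Borel set of subgraphs of $G$ that is invariant under automorphisms. Almost surely, $\A$ contains all of the trees of $\F$ or none of them.
\end{thm}

Tim\'ar \cite{Timar} independently settled the case of the FUSF when it differs from the WUSF. Recently Baccelli and Khezeli \cite{BK} found a simpler proof for the WUSF, as an application of a general theory of one- and two-ended forests.

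This paper gives a single elementary proof for both forests. We prove the theorem in the full generality of \cite{HN}, where $G$ is a \emph{unimodular random rooted network} and the property of a tree may depend on the whole forest. The precise statement is Theorem~\ref{T:main}.

\medskip
\noindent\textbf{Organization.} Section~\ref{S:about} outlines the argument and its relation to earlier work, Section~\ref{S:background} collects definitions, and Section~\ref{S:properties} states the general theorem. In Section~\ref{S:branches} we show that the type of a tree can be read from any of its infinite branches. In Section~\ref{S:proof} we turn this into a linear identity and deduce the theorem.

\subsection{About the proof}\label{S:about}

The proof in \cite{HN} has three parts. When the two forests differ, the free trees are shown to be transient and infinitely-ended, and the pivotal-edge method of \cite{LS99} is applied along a random walk on a tree. For the wired forest one first needs the theorem that its trees are one-ended \cite{H15}. Non-tail properties are then treated by a second pivotal-edge argument, and tail properties by Wilson's algorithm and the spatial Markov property. Baccelli and Khezeli \cite[\S9]{BK} replace the two wired parts by a reduction to the ergodicity of the ancestral line of the root, which uses Wilson's algorithm and a stochastic covering property.

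We need none of these divisions or tools. Let $f_v$ be the indicator that the tree of $v$ has the given property, regarded as a vector in the $L^2$ space of the forest. The aim is to show that this vector does not depend on $v$.

\begin{enumerate}
\item If two samples of the forest differ only at one vertex, then trees that share an infinite branch have the same type. We prove this by walking along the \emph{contour} of the tree. A contour step is a bijection on oriented edges, so it is suited to mass transport. Moreover, a contour that enters an infinite branch never comes back, however many ends the tree has.
\item Exchanging two edges at a vertex then gives the identity \eqref{E:identity}. It says that $v\mapsto f_v$ is harmonic when tested against a polynomial in the edge indicators, up to terms of lower degree.
\item A bounded harmonic function with values in a Hilbert space is constant if its norm is invariantly defined. By induction on the degree, $f_u-f_v$ is orthogonal to every polynomial, and so it is zero.
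\end{enumerate}

Several ingredients come from earlier work. Approximating a property by a local one at a distant, stationary point of the cluster is the idea of Lyons and Schramm \cite{LS99}. The principle that a branch determines the type was proved for invariant percolation on Cayley graphs by El Alami, Pete and Tim\'ar \cite[\S2]{EPT}, who also give an abstract version for stationary sequences of vertices, and who note that their framework does not yield the theorem for the WUSF. A version for one- and two-ended forests is the first step of \cite{BK}. Depth-first traversal has been used to order one-ended trees invariantly in \cite{FLT,HP}. The edge exchange is the \emph{update} of \cite{H15,HN}, and is close to the weak insertion tolerance of \cite{Timar}. For real-valued functions, the energy computation in the third step is standard. What is new here, to our knowledge, is the use of the contour to treat all forests at once, the identity \eqref{E:identity}, and the induction on degree. All three steps are proved in full below.

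\subsection{Background and definitions}\label{S:background}

\subsubsection{Notation}

A \textbf{network} is a connected, locally finite multigraph $G=(V,E)$ with conductances $c:E\to(0,\infty)$. An oriented edge $e$ has tail $e^-$, head $e^+$ and reversal $-e$. We write $c(v)$ for the total conductance of the edges with tail $v$, and $E_v$ for the set of those edges with tail $v$ that are not loops. The subgraph induced by the vertices within distance $R$ of $v$ is $B(v,R)$.

A set $\omega\subseteq E$ is identified with the graph $(V,\omega)$, and orientations are ignored in expressions such as $e\in\omega$ and $\omega\cup\{e\}$. We write $T_\omega(v)$ for the component of $v$, and $\omega-v$ for the graph left after deleting $v$ and its incident edges. We call $\omega$ an \textbf{essential spanning forest} if all of its components are infinite trees.

\subsubsection{Uniform spanning forests}

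For a finite network $H$, the measure $\UST_H$ gives each spanning tree $t$ probability proportional to $\prod_{g\in t}c(g)$. Let $G$ be infinite, and let $V_n$ be finite connected sets increasing to $V$. Let $G_n$ be the network induced on $V_n$, and let $G_n^*$ be obtained from $G$ by merging $V\setminus V_n$ into one vertex and discarding the loops at that vertex. As measures on $\{0,1\}^E$, the sequences $\UST_{G_n}$ and $\UST_{G_n^*}$ converge weakly. The limits, $\FUSF_G$ and $\WUSF_G$, do not depend on the sets $V_n$ and are concentrated on essential spanning forests; see \cite{Pem91} and \cite[\S5]{BLPS}. When $G$ is finite, both are taken to be $\UST_G$.

We fix one of the two boundary conditions and write $\mu_G$ for the corresponding measure. Probabilities and expectations for a given network $G$ are denoted by $\P_G$ and $\E_G$.

\subsubsection{Unimodular random networks}

A random rooted network $(G,\rho)$ is \textbf{unimodular} \cite{AL07} if it satisfies the \textbf{mass-transport principle}
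\[
\E\sum_{v\in V}m(G,\rho,v)=\E\sum_{v\in V}m(G,v,\rho)
\]
for each Borel function $m\geq0$ of isomorphism classes of doubly-rooted networks. We think of $m(G,u,v)$ as mass sent from $u$ to $v$. The mass may also depend on a sample of $\mu_G$ and on i.i.d.\ edge labels, as one sees by first applying $\E_G$. A Borel statement that holds a.s.\ at the root holds a.s.\ at every vertex: let each vertex where it fails send unit mass to all vertices.

\subsection{Component properties and the general theorem}\label{S:properties}

A \textbf{component property} is a Borel set $\A$ of isomorphism classes of triples $(G,v,\omega)$, with $v\in V$ and $\omega\subseteq E$, such that the \textbf{type}
\[
f_v(\omega)=\one\big((G,v,\omega)\in\A\big)
\]
is constant as $v$ ranges over any component of $\omega$.

\begin{thm}[Indistinguishability \cite{HN}]\label{T:main}
Let $(G,\rho)$ be a unimodular random rooted network with $\E[c(\rho)]<\infty$, let $\F$ be its FUSF or its WUSF, and let $\A$ be a component property. Almost surely, $f_u(\F)=f_v(\F)$ for all $u,v\in V$.
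\end{thm}

Theorem~\ref{T:transitive} is the case in which $G$ is deterministic and $f_v(\omega)$ indicates whether $T_\omega(v)$ lies in the given set of subgraphs.

There is nothing to prove when $G$ is finite, and conditioning $G$ to be infinite preserves unimodularity. From now on, therefore, $(G,\rho)$ is unimodular and infinite, and $\A$ is a fixed component property.

\section{A branch determines the type of its tree}\label{S:branches}

This section is devoted to the following proposition, which needs no moment assumption.

\begin{prop}\label{P:branch}
Almost every $G$ has the following property. Let $v\in V$, and let $(\F,\F')$ be any coupling of two samples of $\mu_G$ with $\F-v=\F'-v$. Then, almost surely, $f_u(\F)=f_u(\F')$ for every $u$ in an infinite component of $\F-v$.
\end{prop}

\subsection{The contour of a forest}

Let $\omega$ be a locally finite forest. For an oriented edge $e$ of $\omega$, the \textbf{branch} $C_\omega(e)$ is the component of $e^+$ in $\omega\setminus\{e\}$. We call $e$ an \textbf{exit} from $e^-$ if this branch is infinite. Given a cyclic order of the edges leaving each vertex, let $\sigma e$ be the edge that follows $-e$ in the order at $e^+$. The \textbf{contour map} $\sigma$ is a permutation of the oriented edges of $\omega$.

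\begin{lemma}\label{L:contour}
If $e$ is an exit, then the oriented edges $e,\sigma e,\sigma^2e,\ldots$ are distinct, and all but the first lie in $C_\omega(e)$.
\end{lemma}

\begin{proof}
We first show, for any oriented edge $e$, that if $\sigma^ne=-e$ for some $n\geq1$ then $C_\omega(e)$ is finite. We use induction on the least such $n$. Let $-e,g_1,\ldots,g_m$ be the edges leaving $e^+$, in cyclic order, where $m\geq0$. The orbit of $e$ leaves $e^+$ along $g_1$, can return only along $-g_1$, then leaves along $g_2$, and so on. Before reaching $-e$ it therefore passes from each $g_i$ to $-g_i$ in fewer than $n$ steps. Hence each $C_\omega(g_i)$ is finite, and so is $C_\omega(e)$.

The orbit of an exit $e$ thus never reaches $-e$. It stays in $C_\omega(e)$, and in particular never returns to $e$. Since $\sigma$ is injective, it has no repetitions.
\end{proof}

We want to apply mass transport to the contour, and this requires finite expected degree. Since $\E[c(\rho)]<\infty$ does not bound the expected degree, we first thin the forest. Give the edges of $G$ distinct real labels, and let $\omega$ be an essential spanning forest. Each vertex \textbf{selects} its two exits of smallest label, or its only exit if it has just one. Let $\widehat\omega\subseteq\omega$ consist of the edges selected in at least one orientation. Order the edges of $\widehat\omega$ at each vertex cyclically by label, and let $\sigma_\omega$ be the contour map of $\widehat\omega$.

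\begin{lemma}\label{L:common}
Let $\omega$ and $\omega'$ be essential spanning forests with $\omega-v=\omega'-v$, and let $K$ be an infinite component of $\omega-v$. Then some oriented edge $e$ of $K$ satisfies
\begin{equation}\label{E:common}
\begin{gathered}
e\in\widehat\omega\cap\widehat\omega',\qquad \sigma_\omega^ne=\sigma_{\omega'}^ne\ \text{ for all }n\geq0,\\
\text{and the oriented edges }\sigma_\omega^ne,\ n\geq0,\text{ are distinct.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Choose a ray in $K$, taking it to be half of a bi-infinite simple path in $K$ if there is one. Let $a$ be a forward edge of the ray, so far along that $C=C_K(a)$ contains no neighbour of $v$. Then $C=C_\omega(a)=C_{\omega'}(a)$.

We claim that $\widehat\omega$ and $\widehat\omega'$ agree on $C$. A vertex $x\in C$ has the same edges in $\omega$ and $\omega'$. One of them points back towards $a^-$, and $C$ determines which of the others are exits. If $K$ contains a bi-infinite simple path, the backward edge is an exit in both forests, so $x$ makes the same selection in both. If not, at most one of the other edges is an exit, so $x$ selects all of its exits in both forests. Every edge of an essential spanning forest is an exit in some orientation, so in this case $\widehat\omega$ and $\widehat\omega'$ both contain $C$.

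The head of an exit $g$ has an exit other than $-g$, and hence selects one other than $-g$. Starting from $a^+$, we can therefore follow a ray in $C$ made of edges selected in $\omega$. Its first edge $e$ is an exit of both $\widehat\omega$ and $\widehat\omega'$, with the same branch in each. Now apply Lemma~\ref{L:contour}.
\end{proof}

\begin{remark}
If $\E[\deg(\rho)]<\infty$, as in Theorem~\ref{T:transitive}, no thinning is needed. One may take $\widehat\omega=\omega$, and then $e=a$ proves Lemma~\ref{L:common}.
\end{remark}

\subsection{Proof of Proposition~\ref{P:branch}}

\begin{proof}
Take the labels to be i.i.d.\ uniform on $[0,1]$ and independent of the forests. If each vertex sends unit mass along each exit it selects, then $\deg_{\widehat\F}(\rho)$ is at most the mass sent plus the mass received by $\rho$. Hence $\E[\deg_{\widehat\F}(\rho)]\leq4$.

Let $f_x^R$ be the conditional expectation of $f_x$ under $\mu_G$ given the configuration in $B(x,R)$. Define
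\[
\Delta_R(x,\omega)=|f_x(\omega)-f^R_x(\omega)|
\quad\text{and}\quad
\eps_{R,n}(u)=\E_G\sum_{e\in E_u:\,e\in\widehat\F}\Delta_R\big((\sigma_\F^ne)^-,\F\big).
\]
For each oriented edge $e$ of $\widehat\F$, send mass $\Delta_R(x,\F)$ from $e^-$ to $x=(\sigma_\F^ne)^-$. Since $\sigma_\F^n$ is a permutation, each vertex $x$ receives $\deg_{\widehat\F}(x)\Delta_R(x,\F)$ in total. Thus
\[
\E[\eps_{R,n}(\rho)]=\E\big[\deg_{\widehat\F}(\rho)\,\Delta_R(\rho,\F)\big].
\]
The right side does not depend on $n$, and it tends to zero as $R\to\infty$ by martingale convergence and dominated convergence. By Fatou's lemma,
\begin{equation}\label{E:liminf}
\liminf_{R\to\infty}\,\liminf_{n\to\infty}\,\eps_{R,n}(u)=0
\end{equation}
holds a.s.\ for $u=\rho$, and hence a.s.\ for all $u\in V$.

Fix a network satisfying \eqref{E:liminf} at every vertex, and let $v$ and $(\F,\F')$ be as in the proposition. Use the same labels for both forests. Fix an oriented edge $e$ of $G$ with tail $u$, and let $\sE_e$ be the event that \eqref{E:common} holds for $(\omega,\omega')=(\F,\F')$. On $\sE_e$, the vertex $X_n=(\sigma_\F^ne)^-$ is connected to $u$ in both forests. If also $X_n\notin B(v,R)$, then the forests agree on $B(X_n,R)$, so that $f^R_{X_n}(\F)=f^R_{X_n}(\F')$ and
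\[
|f_u(\F)-f_u(\F')|=|f_{X_n}(\F)-f_{X_n}(\F')|\leq\Delta_R(X_n,\F)+\Delta_R(X_n,\F').
\]
Since $X_n$ also equals $(\sigma_{\F'}^ne)^-$ on $\sE_e$, and both forests have law $\mu_G$, we get
\[
\P_G\big(\sE_e,\ f_u(\F)\neq f_u(\F')\big)\leq2\eps_{R,n}(u)+\P_G\big(\sE_e,\ X_n\in B(v,R)\big).
\]
The last term tends to zero as $n\to\infty$, because on $\sE_e$ the edges $\sigma_\F^ne$ are distinct. By \eqref{E:liminf}, the left side is zero.

Almost surely, then, $f_{e^-}(\F)=f_{e^-}(\F')$ for every $e$ such that $\sE_e$ occurs. By Lemma~\ref{L:common}, each infinite component of $\F-v$ contains such an edge. The component is connected in both forests, so the equality extends to all of its vertices.
\end{proof}

\section{Indistinguishability of FUSF and WUSF components}\label{S:proof}

\subsection{Exchanging edges at a vertex}

Let $p_v$ be the probability measure on $E_v$ proportional to $c$. The next lemma describes the update of \cite{H15,HN}. Since Proposition~\ref{P:branch} applies to every coupling, a subsequential limit is all that we need to construct.

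\begin{lemma}\label{L:exchange}
For every infinite network $G$ and every $v\in V$, there is a random quadruple $(\F,e,\F',e')$ such that
\begin{enumerate}
\item[\textup{(a)}] each of $(\F,e)$ and $(\F',e')$ has law $\mu_G\otimes p_v$;
\item[\textup{(b)}] $e'\in\F$ and $\F'=(\F\setminus\{e'\})\cup\{e\}$;
\item[\textup{(c)}] if $\F$ contains a simple path from $v$ to $e^+$, then its first edge is $e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be $G_n$ or $G_n^*$, according to the boundary condition, with $n$ so large that $V_n$ contains $v$ and its neighbours. Given a spanning tree $t$ of $H$ and $e\in E_v$, let $e'$ be the first edge of the path in $t$ from $v$ to $e^+$, and let $t'=(t\setminus\{e'\})\cup\{e\}$. If $e\in t$ then $(t',e')=(t,e)$. Otherwise $e$ and $e'$ are the two edges at $v$ of the unique cycle in $t\cup\{e\}$. So $t'$ is a spanning tree and $(t,e)\mapsto(t',e')$ is an involution. It preserves the weight $c(e)\prod_{g\in t}c(g)$, and hence the measure $\UST_H\otimes p_v$.

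Sample $(t,e)$ from this measure, and take a subsequential weak limit of $(t,e,t',e')$ in the compact space $(\{0,1\}^E\times E_v)^2$. Then (a) holds by the definition of $\mu_G$, and (b) holds because it is a closed condition. For each fixed finite simple path, (c) is a closed condition that holds for all large $n$, so (c) holds in the limit too.
\end{proof}

For a finite set $S\subseteq E$, let $\chi_S(\omega)=\one(S\subseteq\omega)$. We regard $f_v$ and $\chi_S$ as vectors in the real Hilbert space $L^2(\mu_G)$.

\begin{lemma}\label{L:identity}
For almost every $G$, every $v\in V$ and every finite $S\subseteq E$,
\begin{equation}\label{E:identity}
\sum_{e\in E_v}c(e)\,\big\langle f_{e^+}-f_v,\ \chi_{S\setminus\{e\}}\big\rangle=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be as in Proposition~\ref{P:branch}, and take $(\F,e,\F',e')$ from Lemma~\ref{L:exchange}. By (b), we have $\F-v=\F'-v$ and $\F\cup\{e\}=\F'\cup\{e'\}$.

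Every vertex of $T=T_\F(e^+)$ is connected to $v$ in $\F'$. Indeed, if $v\notin T$, then $T$ loses no edge and is joined to $v$ by $e$. If $v\in T$, then by (c) the removal of $e'$ cuts $T$ into two parts, containing $v$ and $e^+$ respectively, and $e$ joins them again. Since $T$ is infinite and locally finite, it contains a vertex $u$ lying in an infinite component of $\F-v$. Proposition~\ref{P:branch} now gives
\[
f_{e^+}(\F)=f_u(\F)=f_u(\F')=f_v(\F')\qquad\text{a.s.}
\]
Using this and then (a), we obtain
\begin{align*}
\E_G\big[f_{e^+}(\F)\,\chi_S(\F\cup\{e\})\big]
&=\E_G\big[f_v(\F')\,\chi_S(\F'\cup\{e'\})\big]\\
&=\E_G\big[f_v(\F)\,\chi_S(\F\cup\{e\})\big].
\end{align*}
This is \eqref{E:identity}, because $\chi_S(\F\cup\{e\})=\chi_{S\setminus\{e\}}(\F)$ and $(\F,e)$ has law $\mu_G\otimes p_v$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

\begin{proof}
We show by induction on $k\geq0$ that, for almost every $G$,
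\begin{equation}\label{E:induction}
\langle f_u-f_v,\chi_S\rangle=0\qquad\text{for all $u,v\in V$ and all $S\subseteq E$ with $|S|<k$.}
\end{equation}
This suffices. The $\chi_S$ span the functions of finitely many edges, which are dense in $L^2(\mu_G)$, so \eqref{E:induction} for all $k$ gives $f_u=f_v$ $\mu_G$-a.s.\ for all $u$ and $v$.

For $k=0$ the claim is empty. Assume it for $k$, and let $|S|\leq k$. We may then replace $\chi_{S\setminus\{e\}}$ by $\chi_S$ in each term of \eqref{E:identity}. This changes nothing if $e\notin S$. If $e\in S$, the old term is zero by \eqref{E:induction}, and the new term is zero because $f_{e^+}(\omega)=f_v(\omega)$ whenever $e\in\omega$. Writing $h_v$ for the orthogonal projection of $f_v$ onto the closed span of $\{\chi_S:|S|\leq k\}$, we conclude that
\[
\sum_{e\in E_v}c(e)\,(h_{e^+}-h_v)=0\qquad\text{for all }v\in V.
\]
Expanding $\|h_{e^+}\|^2=\|h_\rho+(h_{e^+}-h_\rho)\|^2$ and summing, we see that the cross terms cancel:
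\begin{equation}\label{E:energy}
\sum_{e\in E_\rho}c(e)\|h_{e^+}-h_\rho\|^2=\sum_{e\in E_\rho}c(e)\|h_{e^+}\|^2-\sum_{e\in E_\rho}c(e)\|h_\rho\|^2.
\end{equation}

The norm $\|h_v\|$ is at most $1$ and depends only on the isomorphism class of $(G,v)$. It is Borel, being the limit as $R\to\infty$ of the norms of the finite-dimensional projections in which $S$ is restricted to $B(v,R)$. So we may let each vertex $v$ send mass $c(e)\|h_v\|^2$ along each $e\in E_v$. The two sums on the right of \eqref{E:energy} are the mass received and the mass sent by $\rho$. Their expectations are equal, and are at most $\E[c(\rho)]<\infty$. Hence the left side of \eqref{E:energy} vanishes a.s., and the same then holds with any vertex in place of $\rho$. As $G$ is connected, $h_v$ does not depend on $v$. This is \eqref{E:induction} for $k+1$.
\end{proof}

\begin{remark}
The assumption $\E[c(\rho)]<\infty$ was used only to subtract the two expectations in \eqref{E:energy}. Examples in \cite{HN} show that the theorem fails without it.
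\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL07}
D.~Aldous and R.~Lyons, \emph{Processes on unimodular random networks}, Electron. J. Probab. \textbf{12} (2007), 1454--1508.

\bibitem{BK}
F.~Baccelli and A.~Khezeli, \emph{Indistinguishability in one-or-two-ended forests on unimodular random graphs}, arXiv:2603.19717, 2026.

\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm, \emph{Uniform spanning forests}, Ann. Probab. \textbf{29} (2001), 1--65.

\bibitem{EPT}
D.~El Alami, G.~Pete, and \'A.~Tim\'ar, \emph{Indistinguishability for recurrent clusters}, arXiv:2512.18435, 2025.

\bibitem{FLT}
P.~A. Ferrari, C.~Landim, and H.~Thorisson, \emph{Poisson trees, succession lines and coalescing random walks}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{40} (2004), 141--152.

\bibitem{HP}
A.~E. Holroyd and Y.~Peres, \emph{Trees and matchings from point processes}, Electron. Comm. Probab. \textbf{8} (2003), 17--27.

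\bibitem{H15}
T.~Hutchcroft, \emph{Wired cycle-breaking dynamics for uniform spanning forests}, Ann. Probab. \textbf{44} (2016), 3879--3892.

\bibitem{HN}
T.~Hutchcroft and A.~Nachmias, \emph{Indistinguishability of trees in uniform spanning forests}, Probab. Theory Related Fields \textbf{168} (2017), 113--152.

\bibitem{LS99}
R.~Lyons and O.~Schramm, \emph{Indistinguishability of percolation clusters}, Ann. Probab. \textbf{27} (1999), 1809--1836.

\bibitem{Pem91}
R.~Pemantle, \emph{Choosing a spanning tree for the integer lattice uniformly}, Ann. Probab. \textbf{19} (1991), 1559--1574.

\bibitem{Timar}
\'A.~Tim\'ar, \emph{Indistinguishability of the components of random spanning forests}, Ann. Probab. \textbf{46} (2018), 2221--2242.

\end{thebibliography}
}

\end{document}
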